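\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A construction of $Spin(7)$-instantons\\ from orbifold data alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
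\maketitle

\begin{abstract}
Joyce's compact $Spin(7)$-manifolds of the second type are resolutions of orbifolds by ALE spaces. Tanaka obtained $Spin(7)$-instantons on them, given an unobstructed instanton on the orbifold and matching unobstructed instantons on the ALE spaces.

We remove the hypotheses on the ALE spaces. An unobstructed orbifold instanton of rank at most seven is a limit of instantons on the resolution if and only if its bundle extends topologically, and this is a congruence modulo four at each singular point. The same holds in higher rank outside an explicit range of isotropy representations. The theorem includes cases in which all matching Hermitian--Einstein connections on the ALE spaces are obstructed.

We also show by an example of rank two that the hypothesis on the orbifold cannot be dropped from our theorem.
\end{abstract}

\section{Introduction}

This article asks which $Spin(7)$-instantons on an orbifold survive when the singular points are resolved.

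Joyce gave two constructions of compact manifolds with holonomy $Spin(7)$ (see \cite{J00}).
\begin{enumerate}
\item[(I)] The first resolves finite quotients of flat tori \cite{J96}.
\item[(II)] The second \cite{J99} begins with a Calabi--Yau four-orbifold $Y$ and an anti-holomorphic involution $\sigma$. It produces a manifold $M$ by inserting a copy of an ALE space $X$, at a small scale $t$, at each singular point $p_j$ of $Z=Y/\langle\sigma\rangle$.
\end{enumerate}

The study of instantons on such manifolds belongs to the programme of Donaldson--Thomas \cite{DT} and Donaldson--Segal \cite{DS}. For type (I), examples are due to Lewis \cite{Le} and to Galdeano--Platt--Tanaka--Wang \cite{GPTW}. Walpuski \cite{Wa} proved a general gluing theorem along Cayley submanifolds. For type (II), the existence theorem is that of Tanaka \cite[Theorem 6.1]{Ta}. It has three hypotheses:
\begin{enumerate}
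\item[(H1)] there is a $\sigma$-equivariant Hermitian--Einstein connection on $Y$ which descends to an unobstructed instanton $A_Z$ on $Z$;
\item[(H2)] for each $p_j$ there is an equivariant Hermitian--Einstein connection on the double cover of $X$ which matches $A_Z$ at infinity;
\item[(H3)] the connections in (H2) have surjective linearized operators on $X$.
\end{enumerate}

We dispense with (H2) and (H3). The isotropy representation of $A_Z$ at $p_j$ determines two integers $\mu_j$ and $\nu_j$, defined in \eqref{eq:munu}. Our main result (Theorem \ref{th:main}) says that, for an unobstructed instanton $A_Z$ of rank at most seven, the following are equivalent:
\begin{itemize}
\item every $\mu_j$ is divisible by $4$;
\item the bundle extends over $M$;
\item $A_Z$ is a limit of $Spin(7)$-instantons on $M$ as $t\to0$.
\end{itemize}
In arbitrary rank the same is true provided that $\mu_j\nu_j\le0$ or $|\nu_j|\le3$ for each $j$. The theorem applies to Joyce's torsion-free structures, and more generally to any family of $Spin(7)$-structures that approaches the glued one in $C^0$.

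We also find the exact scope of Tanaka's hypotheses (Corollary \ref{cor:bound} and Proposition \ref{prop:models}). Hypothesis (H2) can be met if and only if $4\mid\mu_j$. It can be met together with (H3) if and only if, in addition, $\mu_j\nu_j\le0$. So our theorem covers every $A_Z$ to which his applies. It also covers cases with $\mu_j\nu_j>0$, where every possible ALE ingredient is obstructed. Such cases occur for irreducible instantons of rank five (Section 7.1). As a by-product, every manifold of type (II) with holonomy $Spin(7)$ carries an irreducible unobstructed $U(4)$-instanton for small $t$ (Corollary \ref{cor:four}).

One would like to drop unobstructedness on $Z$ as well, but the resulting statement is false. Theorem \ref{th:counter} gives a stable bundle of rank two, with unobstructed ALE partners, and a family of structures with holonomy $Spin(7)$ for which no extension of the bundle carries any instanton when $t$ is small. This family comes from small deformations of $Y$; we make no such claim for the family built from $Y$ itself. We also leave open the existence statement when some $j$ has $\mu_j\nu_j>0$ and $|\nu_j|\ge4$. Given the congruence, this requires rank at least eight.

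The proofs draw on earlier ideas. The scale-invariant norms and logarithmic cut-offs are as in \cite{Ta}. Gluing modulo a cokernel, and then finding a zero of the obstruction, goes back to Taubes \cite{Tau} and Donaldson \cite{D86}. Our ALE connections come from Bando's theorem \cite{Ba}; compare Degeratu--Walpuski \cite{DW}, who study rigid connections and index formulae on ALE three-folds. The counterexample uses the taming forms of \cite{DS} and a Chern--Weil identity of \cite{DT,Le}.

Section 2 recalls Joyce's manifolds. Section 3 treats instantons on $X$. Sections 4 and 5 contain the approximate solutions and the linear estimate. The main theorem is proved in Section 6, and the two examples are in Section 7.

\paragraph{Notations.} Constants $C$ may change from line to line, and depend neither on $t$ nor on the gluing parameter $g$ of Section 4. Hermitian--Einstein always means $F^{0,2}=0$ and $\Lambda F=0$.

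\section{Joyce's manifolds of the second type}

The facts in Sections 2.1 and 2.2 are from \cite{J99} and \cite[Chapter 15]{J00}. They are summarized in \cite[Section 2]{Ta}.

\subsection{Ingredients}

Give $\R^8=\C^4$ the $Spin(7)$-structure $\Omega_0=\frac12\omega_0^2+\re(dz_1\wedge\dots\wedge dz_4)$, and put
\[
\alpha(z)=iz,\qquad \beta(z)=(\bar z_2,-\bar z_1,\bar z_4,-\bar z_3),\qquad \gamma=\alpha\beta .
\]
These generate a quaternion group $\Gamma\subset Spin(7)$ of order eight. Conjugation by a suitable element of $Spin(7)$ exchanges $\alpha$ and $\beta$.

\paragraph{(A) The orbifold.} Let $(Y,\omega,\theta)$ be a compact Calabi--Yau four-orbifold with singular points $p_1,\dots,p_k$, each modelled on $\C^4/\langle i\rangle$. Assume that the smooth part is simply-connected and that $h^{2,0}(Y)=0$. Let $\sigma$ be an anti-holomorphic isometric involution with $\sigma^*\theta=\bar\theta$ and fixed set $\{p_1,\dots,p_k\}$. Then $\Omega_Z=\frac12\omega^2+\re\theta$ descends to $Z=Y/\langle\sigma\rangle$, whose singular points are modelled on $\R^8/\Gamma$.

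\paragraph{(B) The ALE space.} Let $W$ be the blow-up of $\C^4/\langle\alpha\rangle$ at the origin, with Calabi's metric. It is the total space of $\cO(-4)$ over the exceptional divisor $D=\CP^3$. We write $\cO(l)$ also for the pull-back to $W$, so that $\cO(D)=\cO(-4)$. The map $\beta$ induces a free anti-holomorphic involution $\tau$ of $W$. The quotient $X=W/\langle\tau\rangle$ has a torsion-free structure $\Omega_X$ with $\nabla^l(\Omega_X-\Omega_0)=O(|z|^{-8-l})$.

\subsection{The manifolds and the $Spin(7)$-structures}

Since $\alpha$ and $\beta$ can be exchanged, there are two ways to insert $X$ at $p_j$, labelled $n_j=1,2$. \emph{We choose normal coordinates at $p_j$ in which the inserted space is $X$ as described above.} In these coordinates the local group of $Y$ is $\langle\alpha\rangle$ if $n_j=1$, and $\langle\beta\rangle$ if $n_j=2$.

Inserting $(X,t^4\Omega_X)$ at every $p_j$ gives a compact manifold $M=M^t$. We write $\rho$ for the radius function on each of $X$, $Z$ and $M^t$. It equals $|z|$ in the conical regions and is comparable to $t$ on the cores of $M^t$. Joyce's glued structure $\Omega^t$ equals $t^4\Omega_X$ for $\rho\le t^{4/5}$ and $\Omega_Z$ for $\rho\ge2t^{4/5}$. In between it satisfies
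\begin{equation}\label{eq:neck}
|\Omega^t-\Omega_0|+\rho|\nabla\Omega^t|\le Ct^{8/5}.
\end{equation}
Norms and projections on $M^t$ refer to $\Omega^t$.

We call a family $\tilde\Omega^t$ of smooth $Spin(7)$-structures on $M^t$ \emph{admissible} if
\[
\delta_t:=\|\tilde\Omega^t-\Omega^t\|_{C^0}\to0\qquad(t\to0).
\]
Joyce's theorem gives an admissible family of torsion-free structures, with $\delta_t\le Ct^{1/3}$. Their holonomy is $Spin(7)$ if some $n_j=2$.

\subsection{Isotropy representations}

The irreducible representations of $\Gamma$ are $1,\epsilon_\alpha,\epsilon_\beta,\epsilon_\gamma$ and a two-dimensional one $\varpi$. Here $\epsilon_x$ is the non-trivial character with $\epsilon_x(x)=1$. If a representation $\phi$ contains them with multiplicities $m_1,m_\alpha,m_\beta,m_\gamma,m_\varpi$, we put
\begin{equation}\label{eq:munu}
\begin{aligned}
\mu(\phi)&=m_\beta-m_\gamma=\tfrac12\big(\tr\phi(\beta)-\tr\phi(\gamma)\big),\\
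\nu(\phi)&=m_1-m_\alpha=\tfrac12\big(\tr\phi(\beta)+\tr\phi(\gamma)\big).
\end{aligned}
\end{equation}
For a Hermitian orbifold bundle $E_Z$ on $Z$, we write $\phi_j$ for the isotropy representation at $p_j$, and set $\mu_j=\mu(\phi_j)$, $\nu_j=\nu(\phi_j)$. An \emph{extension} of $E_Z$ is a bundle on $M$ which equals $E_Z$ away from the inserted pieces.

The cover $W\to X$ defines a flat line bundle $\epsilon$ on $X$, with holonomy $\epsilon_\alpha$ at infinity. The cover $Y\to Z$ defines a flat line bundle $\epsilon_Z$ on $Z$. Its isotropy at $p_j$ is $\epsilon_\alpha$ if $n_j=1$, and $\epsilon_\beta$ if $n_j=2$.

\section{$Spin(7)$-instantons on the ALE space}

\subsection{Linearizations}

A $Spin(7)$-structure splits the two-forms as $\Lambda^2_7\oplus\Lambda^2_{21}$, with projections $\pi_7$ and $\pi_{21}$. A unitary connection $A$ is a \emph{$Spin(7)$-instanton} if $\pi_7F_A=0$. Hermitian--Einstein connections on Calabi--Yau four-folds are examples. For a bundle $F$ with connection $A$, put
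\[
L_F=(d_A^*,\pi_7d_A):\Omega^1(F)\to\Omega^0(F)\oplus\Omega^2_7(F).
\]
If the structure is torsion-free, then up to constant factors on the two summands $L_F$ is the Dirac operator from $S^-=\Lambda^1$ to $S^+=\Lambda^0\oplus\Lambda^2_7$, twisted by $F$.

An instanton on a bundle $E$ over $Z$ or $M$ is \emph{unobstructed} if $\pi_7d_A$ is surjective on $\fu(E)$-valued one-forms. Equivalently, $\ker L^*_{\fu(E)}\subset\Omega^0(\fu(E))$. The trivial connection on $Z$ is unobstructed, since the only harmonic sections of $\Lambda^2_7$ on $Y$ are the multiples of $\omega$, and $\sigma^*\omega=-\omega$.

A connection $A$ on $F\to X$ is \emph{asymptotically flat with holonomy $\phi$} if, near infinity, $F$ is identified with the flat bundle $(E^0,A^0)$ defined by $\phi$ so that $\nabla^l(A-A^0)=O(\rho^{-7-l})$ for all $l$. For such connections we use the following consequences of Lockhart--McOwen theory \cite{LM}; see \cite[Section 5.1]{Ta}. The operator $L_F:L^4_{1,\delta}\to L^4_{\delta-1}$ is Fredholm for $\delta\in(-7,0)$. Its kernel and cokernel do not depend on $\delta$. They are identified with the spaces $\ker L_F$ and $\ker L_F^*$ of decaying solutions, whose elements satisfy $\nabla^l\psi=O(\rho^{-6-l})$. For $\delta=-1$ the norm on the target is that of $L^4$, and the norm on the source is
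\begin{equation}\label{eq:norm}
\|a\|=\|\rho^{-1}a\|_{L^4}+\|\nabla_Aa\|_{L^4}.
\end{equation}

\begin{lemma}\label{lem:index}
Let $F\to X$ be a Hermitian bundle with an asymptotically flat connection of holonomy $\phi$. Then
\[
\ind L_F^*-\ind L^*_{F\otimes\epsilon}=\mu(\phi)/4 .
\]
In particular, the flat bundle of $\phi$ extends over $X$ only if $4\mid\mu(\phi)$.
\end{lemma}

\begin{proof}
Without changing the indices of the Dirac operators, deform the metric and the connection to be flat near infinity. Compactify $X$ conformally by one orbifold point. By conformal invariance, decaying harmonic spinors on $X$ correspond to harmonic spinors on the compactification. Kawasaki's index theorem \cite{Ka} then gives
\[
\ind L_F^*=\int_X\hat A\,\mathrm{ch}(F)-\frac18\sum_{x\in\Gamma\setminus\{1\}}\tr\phi(x)\,\frac{\tr(x|S^+)-\tr(x|S^-)}{\det(1-x)} .
\]
The second term is minus the usual contribution of the origin of $\R^8/\Gamma$, because the two contributions cancel on $S^8/\Gamma$.

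Subtract the same formula for $F\otimes\epsilon$. The integrals cancel, and only $x=\pm\beta,\pm\gamma$ remain, each counted twice. These elements square to $-1$ on $\R^8$, so $\tr(x|S^-)=0$ and $\det(1-x)=16$.

On $\Lambda^2_7$, the element $\alpha$ fixes $\omega_0$ and acts by $-1$ on its orthogonal complement. Its conjugate $\beta$ likewise fixes one line, which is orthogonal to $\omega_0$ since $\beta^*\omega_0=-\omega_0$. Hence $\gamma$ has eigenvalues $-1,-1,1,1,1,1,1$ on $\Lambda^2_7$. So $\tr(\pm\beta|S^+)=-4$ and $\tr(\pm\gamma|S^+)=4$. The difference of the indices is therefore $\frac18(\tr\phi(\beta)-\tr\phi(\gamma))=\mu(\phi)/4$.
\end{proof}

For a Hermitian--Einstein bundle $\cF$ on $W$, let $\cH^q(\cF)$ be the space of decaying $\cF$-valued $(0,q)$-forms annihilated by $\bar\partial$ and $\bar\partial^*$.

\begin{lemma}\label{lem:sign}
In Lemma \ref{lem:index}, suppose that the pull-back $\cF$ of $F$ to $W$ is Hermitian--Einstein. Then
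\[
\ker L_F^*\oplus\ker L_{F\otimes\epsilon}^*\cong\cH^2(\cF),\qquad
\dim\ker L_F^*-\dim\ker L^*_{F\otimes\epsilon}=\mu(\phi)/4 .
\]
\end{lemma}

\begin{proof}
On $W$ the Dirac operator is $\sqrt2(\bar\partial+\bar\partial^*)$ acting on $\bigoplus\Lambda^{0,q}\otimes\cF$, and $S^+$ is the even part. Its square preserves $q$. Integration by parts therefore shows that the decaying harmonic spinors form the space $\bigoplus\cH^q(\cF)$. The $\tau$-invariant ones descend to $F$, and the anti-invariant ones to $F\otimes\epsilon$.

The bundle $\Lambda^{0,q}$ is the eigenbundle of Clifford multiplication by the K\"ahler form, with eigenvalue proportional to $q-2$. As $\tau$ reverses the K\"ahler form, it exchanges $\cH^q$ and $\cH^{4-q}$. Thus $\tau$ has trace zero on $\cH^1\oplus\cH^3$, which means that $\dim\ker L_F=\dim\ker L_{F\otimes\epsilon}$. A holomorphic section of $\cF$ has subharmonic norm squared, so $\cH^0=0$, and hence $\cH^4=0$. Now apply Lemma \ref{lem:index}.
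\end{proof}

\begin{corollary}\label{cor:bound}
Let $E\to X$ be asymptotically flat with holonomy $\phi$, and Hermitian--Einstein on $W$. Then
\[
\dim_\R\ker L^*_{\fu(E)}\ge\mu(\phi)\nu(\phi)/2 .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:sign} to $\End E$. By \eqref{eq:munu}, $\mu(\phi\otimes\phi^*)=2\mu(\phi)\nu(\phi)$.
\end{proof}

\subsection{Hermitian--Einstein connections}

Call a holomorphic bundle $\cF$ on $W$ \emph{framed} if it is identified holomorphically over $W\setminus D$ with the flat bundle of a unitary representation of $\langle\alpha\rangle$. Denote the flat metric by $h_0$. The bundles $\cO(l)$ are framed, and so are duals and tensor products of framed bundles.

Suppose that the representation extends to a representation $\phi$ of $\Gamma$. Then $\tau$ has a lift $\tau_0$ to the flat bundle. The pairing
\[
B(u,v)=h_0(u,\tau_0v),\qquad u\in\cF_x,\ v\in\cF_{\tau x},
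\]
defines a holomorphic isomorphism $\overline{\tau^*\cF}\to\cF^*$ over $W\setminus D$.

The first part of the next lemma is a case of Bando's theorem \cite{Ba}. We recall the argument in order to record the decay rate.

\begin{lemma}\label{lem:bando}
A framed bundle has a unique Hermitian--Einstein metric $h=h_0e^s$ with $s\to0$ at infinity, and $\nabla^ls=O(\rho^{-6-l})$. If $B$ extends to an isomorphism over $W$, then the Chern connection descends to an asymptotically flat instanton on $X$ with holonomy $\phi$.
\end{lemma}

\begin{proof}
Change $h_0$ on a compact set so that it is a smooth metric on $W$. Donaldson's solution of the Dirichlet problem \cite{D92} gives a Hermitian--Einstein metric $h_0e^{s_R}$ on $\{\rho\le R\}$ with $s_R=0$ on the boundary.

Let $r$ be the rank. The functions $u=\log(\frac1r\tr e^{\pm s_R})$ satisfy $d^*du\le C|\Lambda F_{h_0}|$, and the right-hand side has compact support. The maximum principle gives $u\le C\rho^{-6}$, whence $|s_R|\le C\rho^{-3}$ uniformly in $R$. The interior estimates of \cite{BS} give a limit $s$ with $\nabla^ls=O(\rho^{-3-l})$. Near infinity the equation has the form $\Delta e^s=O(|\nabla s|^2)$. This improves the decay of $s$ first to $\rho^{-5}$ and then to $\rho^{-6}$. Uniqueness holds because $\tr(h^{-1}h'+h'^{-1}h)$ is subharmonic for any two solutions $h,h'$.

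Suppose that $B$ extends. It carries $h$ to a Hermitian--Einstein metric on $\cF^*$, whose dual tends to $h_0$ and so equals $h$. Thus $B$ is unitary and parallel. The formula $B(u,v)=h(u,\tilde\tau v)$ then defines a unitary lift $\tilde\tau$ of $\tau$ which preserves the connection. It is an involution because $B(v,u)=\overline{B(u,v)}$. Near infinity, the isometry $e^{s/2}$ identifies $\tilde\tau$ with $\tau_0$.
\end{proof}

\begin{lemma}\label{lem:inject}
For a framed bundle $\cF$, the map $\cH^2(\cF)\to H^2(W,\cF)$ is injective.
\end{lemma}

\begin{proof}
Let $\psi\in\cH^2(\cF)$ satisfy $\psi=\bar\partial u$. Near infinity, regard $\psi$ and $u$ as vector-valued forms on $\C^4$, and let $\chi$ be a cut-off function equal to $1$ near infinity.

Since $H^{0,3}_c(\C^4)=0$, there is a compactly supported form $w$ such that $\chi\psi-w$ is $\bar\partial$-closed on $\C^4$. This form is $O(\rho^{-6})$. The Euclidean Green operator therefore gives $v=O(\rho^{-5})$ with $\bar\partial v=\chi\psi-w$. In the same way, since $H^{0,2}_c(\C^4)=H^{0,1}(\C^4)=0$, we have $u-v=\bar\partial f$ near infinity for some $f$.

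Average $v$ and $f$ over $\langle\alpha\rangle$, cut off $f$, and subtract $\bar\partial f$ from $u$. We may thus assume $u=O(\rho^{-5})$. Then $\|\psi\|^2_{L^2}=\langle u,\bar\partial^*\psi\rangle=0$, since the boundary term is $O(R^{7-5-6})$.
\end{proof}

Line bundles on $\CP^3$ have no cohomology in degrees $1$ and $2$. As $\C^4/\langle\alpha\rangle$ is Stein, the theorem on formal functions gives
\begin{equation}\label{eq:line}
H^1(W,\cO(l))=H^2(W,\cO(l))=0\qquad(l\in\Z).
\end{equation}

\subsection{An instanton of rank four}

Direct images of line bundles on $W$ have $\mu=0$. To realize $\mu=4$ we modify $\cO(-2)^{\oplus4}$ along $D$.

\begin{proposition}\label{prop:V}
There is an asymptotically flat instanton $V$ on $X$ with holonomy $\epsilon_\beta^{\oplus4}$, which comes from a framed bundle $\cV$ on $W$, such that:
\begin{enumerate}
\item[(i)] $H^2(W,\cV(l))=H^2(W,\cV^*(l))=0$ for $l\ne0$;
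\item[(ii)] $H^2(W,\End\cV)=0$;
\item[(iii)] $\ker L_V^*\cong\C$ and $\ker L^*_{V\otimes\epsilon}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e_{ij}=dz_i\wedge dz_j$ and $\eta=e_{12}+ie_{34}$. Contraction with the Euler field makes $\eta$ a nowhere vanishing section of $\Omega^1_{\CP^3}(2)$. Let $Q$ be the quotient bundle, so that $N=Q(-1)$ is a null-correlation bundle \cite{OSS}. We recall that $N\cong N^*$, that $Q$ is $0$-regular, and that $H^1(N(l))$ is $\C$ for $l=-1$ and zero otherwise.

Let $T$ be the Hermitian space with orthonormal basis $e_{13},e_{14},e_{23},e_{24}$. Contraction gives a map $T\otimes\cO\to Q$ on $D$, whose kernel at $[z]$ is
\[
K_z=\{\xi\in T:\iota_z\xi\in\C\,\iota_z\eta\}.
\]
We claim that $\dim K_z=2$ and $K_{\beta z}=K_z^\perp$. The group $SU(2)\times SU(2)$ preserves $\eta$ and $T$, and commutes with $\beta$. So we may take $z=(p,0,q,0)$ with $p,q$ real. Then
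\[
K_z=\langle e_{24},\ iq^2e_{14}-p^2e_{23}\rangle,\qquad
K_{\beta z}=\langle e_{13},\ p^2e_{14}-iq^2e_{23}\rangle,
\]
and the claim follows. We obtain an exact sequence $0\to K\to T\otimes\cO\to Q\to0$ with $K^*\cong\overline{\tau^*Q}$. In particular $K^*$ is $0$-regular.

Define a locally free sheaf $\cV$ on $W$ by
\begin{equation}\label{eq:V}
0\to\cV\to T\otimes\cO_W(-2)\to Q(-2)\to0,
\end{equation}
where the last term is supported on $D$. Over $W\setminus D$ its sections are $T$-valued functions with $s(iz)=-s(z)$. This frames $\cV$. We extend the representation to $\epsilon_\beta^{\oplus4}$, so that
\[
B(s,s')(z)=\langle s(z),s'(\beta z)\rangle .
\]
On $T\otimes\cO_W(-2)$ this pairing has a simple pole along $D$. Its polar part is the Hermitian product of the values of $s$ and $s'$ at $x$ and $\tau x$. This product vanishes on $\cV$, because $K_x\perp K_{\tau x}$. So $B$ is holomorphic on $\cV$.

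The determinant of $B$ on $T\otimes\cO_W(-2)$ has a pole of order four along $D$. Passing to $\cV$ lowers this order by two in each argument. Hence $B$ is non-degenerate on $\cV$, and Lemma \ref{lem:bando} gives $V$.

By \eqref{eq:line} and \eqref{eq:V}, we have $H^2(W,\cV(l))\cong H^1(D,N(l-1))$. This is $\C$ for $l=0$ and zero otherwise. Since $\cV^*(l)\cong\overline{\tau^*\cV(l)}$, statement (i) follows. Lemmas \ref{lem:sign} and \ref{lem:inject} show that the two dimensions in (iii) have sum at most one and difference one. This proves (iii).

For (ii), tensor \eqref{eq:V} with $\cV^*$. As $H^2(W,\cV^*(-2))=0$, it suffices to prove that $H^1(D,\cV^*|_D\otimes Q(-2))=0$. From $0\to Q(2)\to\cV|_D\to K(-2)\to0$ we get
\[
0\to K^*\otimes Q\to\cV^*|_D\otimes Q(-2)\to Q^*\otimes Q(-4)\to0 .
\]
A tensor product of $0$-regular bundles on $\CP^3$ is $0$-regular \cite[Proposition 1.8.9]{La}. Hence $H^1(K^*\otimes Q)=0$. By Serre duality, $H^1(Q^*\otimes Q(-4))$ is dual to $H^2(Q^*\otimes Q)=H^2(Q\otimes Q(-2))$, which vanishes for the same reason.
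\end{proof}

\subsection{Instantons with prescribed holonomy}

\begin{proposition}\label{prop:models}
Let $\phi$ be a unitary representation of $\Gamma$ with $4\mid\mu(\phi)$. Write $\mu=\mu(\phi)$, $\nu=\nu(\phi)$ and $n=|\mu|/4$. There is an asymptotically flat instanton $E$ on $X$ with holonomy $\phi$, Hermitian--Einstein on $W$, with the following properties.
\begin{enumerate}
\item[(i)] If $\mu\nu\le0$, then $\ker L^*_{\fu(E)}=0$.
\item[(ii)] If $\mu\nu>0$, then $E$ has $n$ direct summands of rank four, each with scalar holonomy at infinity, and
\[
\ker L^*_{\fu(E)}\cong\bigoplus_{i=1}^n\C^{|\nu|}.
\]
The unit scalars on the $i$-th summand of $E$ act by multiplication on the $i$-th term, and trivially on the others.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_l$ be the direct image on $X$ of $\cO(l)$ with its Hermitian--Einstein connection. Its pull-back to $W$ is $\cO(l)\oplus\cO(-l)$, and its holonomy is induced from $\langle\alpha\rangle$. Thus $P_1$, $P_2$, $P_4$ have holonomies $\varpi$, $\epsilon_\beta\oplus\epsilon_\gamma$, $1\oplus\epsilon_\alpha$ respectively.

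Put $V'=V$ if $\mu\ge0$, and $V'=V\otimes\epsilon$ otherwise. Let $I$ be the trivial line bundle if $\nu\ge0$, and $I=\epsilon$ otherwise. Then
\[
E=V'^{\oplus n}\oplus I^{\oplus|\nu|}\oplus P_1^{\oplus m_\varpi}\oplus P_2^{\oplus\min(m_\beta,m_\gamma)}\oplus P_4^{\oplus\min(m_1,m_\alpha)}
\]
has holonomy $\phi$.

Decompose $\fu(E)$ into blocks. Apart from the $n|\nu|$ copies of $\Hom(I,V')$, each block pulls back to $W$, after complexification, as a sum of bundles of the form $\cO(l)$, $\End\cV$, or $\cV(l)$ and $\cV^*(l)$ with $l\ne0$. These blocks have no cokernel, by \eqref{eq:line}, Proposition \ref{prop:V}, and Lemmas \ref{lem:sign} and \ref{lem:inject}.

Finally, $\Hom(I,V')$ is $V$ if $\mu\nu>0$, and $V\otimes\epsilon$ if $\mu\nu<0$. So Proposition \ref{prop:V}(iii) completes the proof.
\end{proof}

\section{Approximate solutions and the estimate}

The ingredients for Sections 4, 5 and 6.1 are the following.
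\begin{enumerate}
\item[(A)] An unobstructed instanton $A_Z$ on a Hermitian orbifold bundle $E_Z$ over $Z$.
\item[(B)] For each $j$, an asymptotically flat instanton $A_j$ on a bundle $E_j\to X$, with holonomy $\phi_j$. Its cokernel is arbitrary.
\item[(C)] A closed connected subgroup $G$ of the product of the centralizers of the $\phi_j$ in the unitary group, and a closed subgroup $\mathbb T\subset G$. The action of $\mathbb T$ on the flat bundles at infinity is required to extend to an action on the $(E_j,A_j)$.
\end{enumerate}
The group $\mathbb T$ acts on the \emph{obstruction space}
\[
O=\bigoplus_{j=1}^k\ker L^*_{\fu(E_j)} .
\]

Radial gauge identifies $E_Z$ near $p_j$ with the flat bundle $(E^0,A^0)$ of $\phi_j$, so that $A_Z-A^0=O(\rho)$ with bounded derivative. For $g=(g_j)\in G$, glue the end of $E_j$ to $E_Z$ by $g_j$. This gives an extension $E_g$ of $E_Z$. Since $G$ is connected, all the $E_g$ are isomorphic to one extension $E$, by isomorphisms which are the identity for $\rho\ge t^{1/4}$.

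Rescale $A_j$ by $t$. Let $\chi$ be a cut-off function with $\chi=1$ for $\rho\le t^{1/2}$, $\chi=0$ for $\rho\ge2t^{1/2}$, and $\rho|d\chi|\le C$. Define a connection on $E_g$ by
\[
A_{t,g}=\chi A_j+(1-\chi)A_Z
\]
near $p_j$, and by $A_Z$ elsewhere. For $u\in\mathbb T$, the map which is $u$ on each $E_j$ and the identity on $E_Z$ is an isomorphism
\begin{equation}\label{eq:equiv}
(E_{gu},A_{t,gu})\to(E_g,A_{t,g}).
\end{equation}

\begin{proposition}\label{prop:error}
The connection $A=A_{t,g}$ satisfies $\|F_A\|_{L^4}\le C$ and $\|\pi_7F_A\|_{L^4}\le Ct$. Moreover,
\[
\rho|A-A_Z|\le Ct\quad(\rho\ge t^{3/4}),\qquad \rho|A-A_j|\le Ct^{1/2}\quad(\rho\le t^{1/4}).
\]
\end{proposition}

\begin{proof}
On the neck we have $|A_j-A^0|\le Ct^6\rho^{-7}$ and $|A_Z-A^0|\le C\rho$. This gives the last two bounds. Together with the bounds on first derivatives, it also gives $|F_A|\le C(t^6\rho^{-8}+1)$ on $M^t$, so $\|F_A\|_{L^4}\le C$. The form $\pi_7F_A$ is supported in $t^{4/5}\le\rho\le2t^{1/2}$, and hence
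\[
\|\pi_7F_A\|_{L^4}^4\le C\int_{t^{4/5}}^{2t^{1/2}}(t^{24}\rho^{-32}+1)\rho^7\,d\rho\le Ct^4 .\qedhere
\]
\end{proof}

\section{Linear problem}

Let $\mathcal X$ be the space of $\fu(E_g)$-valued one-forms on $M^t$ with the norm \eqref{eq:norm}. Let $\mathcal Y$ be the space of $L^4$ sections of $(\Lambda^0\oplus\Lambda^2_7)\otimes\fu(E_g)$. Both norms are invariant under scaling, if we scale the $\Lambda^0$ component as a two-form. Applying the Sobolev inequality on balls of radius comparable to $\rho$, and summing, we obtain
\begin{equation}\label{eq:sob}
\|a\|_{L^8}\le C\|a\|.
\end{equation}

Multiply $\ker L^*_{\fu(E_Z)}$ by a fixed cut-off function which vanishes near the singular points. For a suitable cut-off, the result is a complement $C_Z$ to the image of $L_{\fu(E_Z)}$. By (A), it is contained in $\Omega^0(\fu(E_Z))$. Similarly, multiplying $\ker L^*_{\fu(E_j)}$ by a fixed compactly supported cut-off gives a $\mathbb T$-invariant complement to the image of $L_{\fu(E_j)}$. For small $t$ these complements can be regarded as subspaces of $\mathcal Y$. We write $\iota:O\to\mathcal Y$ for the resulting map.

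\begin{proposition}\label{prop:linear}
Let $L$ be the operator $L_{\fu(E_g)}$ of $A_{t,g}$. For small $t$ there are uniformly bounded linear maps
\[
R:\mathcal Y\to\mathcal X,\qquad \lambda_Z:\mathcal Y\to C_Z,\qquad \lambda:\mathcal Y\to O,
\]
continuous in $g$ and equivariant under \eqref{eq:equiv}, such that
\[
\|LR\xi+\lambda_Z\xi+\iota\lambda\xi-\xi\|_{L^4}\le C|\log t|^{-1}\|\xi\|_{L^4}.
\]
\end{proposition}

\begin{proof}
On $Z$ and on each copy of $X$, the Fredholm property gives bounded operators with
\[
L_{\fu(E_Z)}R_0+\lambda_0=1,\qquad L_{\fu(E_j)}R_j+\iota\lambda_j=1 .
\]
Here $\lambda_0$ takes values in $C_Z$, and $\lambda_j$ in $\ker L^*_{\fu(E_j)}$. The operators $R_0$ and $R_j$ are bounded from $L^4$ to the norm \eqref{eq:norm}; on $Z$ this uses Hardy's inequality. By averaging, we make $R_j$ and $\lambda_j$ equivariant under $\mathbb T$.

Write $\xi=\xi_0+\sum_{j\ge1}\xi_j$, where $\xi_j$ is the restriction of $\xi$ to the component of $\{\rho\le t^{1/2}\}$ at $p_j$. Choose cut-off functions $\chi_j$, $j\ge0$, as follows. The function $\chi_0$ is $1$ for $\rho\ge t^{1/2}$ and $0$ for $\rho\le t^{3/4}$. For $j\ge1$, the function $\chi_j$ is supported near $p_j$, and is $1$ for $\rho\le t^{1/2}$ and $0$ for $\rho\ge t^{1/4}$. Taking them to be functions of $\log\rho/\log t$, we have $\rho|d\chi_j|\le C|\log t|^{-1}$. Set
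\[
R\xi=\sum_{j\ge0}\chi_jR_j\xi_j,\qquad\lambda_Z\xi=\lambda_0\xi_0,\qquad\lambda\xi=(\lambda_j\xi_j)_{j\ge1}.
\]
On the support of $\chi_j$, $j\ge1$, we identify the bundles $\Lambda^2_7$ of $\Omega^t$ and of $t^4\Omega_X$ by orthogonal projection.

By \eqref{eq:neck} and Proposition \ref{prop:error}, on the support of each $\chi_j$ the operator $L$ differs from the model operator by terms bounded by $Ct^{1/2}(|\nabla a|+\rho^{-1}|a|)$. Commuting the model operator with $\chi_j$ costs at most
\[
C|\log t|^{-1}\|\rho^{-1}R_j\xi_j\|_{L^4}.
\]
Finally, $\chi_j=1$ on the support of $\xi_j$ and on the support of the corresponding complement. Adding the identities for the $R_j$ gives the estimate. Continuity and equivariance hold by construction.
\end{proof}

\section{Construction}

This section proves the main result.

\begin{theorem}\label{th:main}
Let $M=M^t$ be a Joyce manifold of the second type, with an admissible family $\tilde\Omega^t$, for example Joyce's torsion-free family. Let $A_Z$ be an unobstructed $Spin(7)$-instanton on a Hermitian orbifold bundle $E_Z$ of rank $r$ over $Z$. Consider the statements:
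\begin{enumerate}
\item[(a)] $\mu_j\equiv0\pmod4$ for all $j$;
\item[(b)] $E_Z$ has an extension to $M$;
\item[(c)] there are an extension $E$ and, for all small $t$, smooth $Spin(7)$-instantons $\tilde A_t$ on $E$ over $(M,\tilde\Omega^t)$ which converge to $A_Z$ in $L^4_1$ on compact subsets of $Z\setminus\{p_1,\dots,p_k\}$.
\end{enumerate}
If $r\le7$, they are equivalent. For any $r$, we have $\mathrm{(c)}\Rightarrow\mathrm{(b)}\Leftrightarrow\mathrm{(a)}$, and (a) implies (c) provided that
\begin{equation}\label{eq:range}
\mu_j\nu_j\le0\quad\text{or}\quad|\nu_j|\le3\qquad\text{for each }j.
\end{equation}
If (a) holds and $\mu_j\nu_j\le0$ for all $j$, the $\tilde A_t$ can be chosen unobstructed.
\end{theorem}

Section 6.1 reduces the gluing problem to finding a zero of a section of a vector bundle. Section 6.2 finds the zero.

\subsection{Gluing with obstructions}

\begin{proposition}\label{prop:glue}
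Take ingredients (A), (B), (C) as in Section 4. Suppose that every continuous section of the vector bundle $G\times_{\mathbb T}O\to G/\mathbb T$ has a zero. Then for small $t$ there are $g\in G$ and a smooth $a$ with $\|a\|\le C(t+\delta_t)$ such that $A_{t,g}+a$ is a $Spin(7)$-instanton for $\tilde\Omega^t$. If $O=0$, this instanton is unobstructed.
\end{proposition}

The case $O=0$, $G=\{1\}$ contains \cite[Theorem 6.1]{Ta}.

\begin{proof}
The bundle $\Lambda^2_{21}$ of $\tilde\Omega^t$ is the graph of a map $\Theta:\Lambda^2_{21}\to\Lambda^2_7$ with $|\Theta|\le C\delta_t$. So the instanton equation for $\tilde\Omega^t$ is $(\pi_7-\Theta\pi_{21})F=0$. For $\xi\in\mathcal Y$, put $A=A_{t,g}$, $a=R\xi$ and
\[
\mathcal N(\xi)=\big(d_A^*a,\ (\pi_7-\Theta\pi_{21})F_{A+a}\big)+\lambda_Z\xi+\iota\lambda\xi .
\]
By Propositions \ref{prop:error} and \ref{prop:linear} and by \eqref{eq:sob}, we can write
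\[
\mathcal N(\xi)=\mathcal N(0)+\xi+e(\xi)+q(\xi),
\]
where $e$ is linear, $q$ is quadratic, and
\begin{gather*}
\|\mathcal N(0)\|_{L^4}\le C(t+\delta_t),\qquad \|e\|\le C(|\log t|^{-1}+\delta_t),\\
\|q(\xi)-q(\xi')\|_{L^4}\le C(\|\xi\|_{L^4}+\|\xi'\|_{L^4})\|\xi-\xi'\|_{L^4}.
\end{gather*}
For small $t$, the contraction mapping theorem gives a unique zero $\xi_{t,g}$ of $\mathcal N$ in a fixed small ball. It has norm at most $C(t+\delta_t)$ and depends continuously on $g$.

Define $o_t(g)=\lambda\xi_{t,g}\in O$. By uniqueness and \eqref{eq:equiv}, we have $o_t(gu)=u^{-1}o_t(g)$ for $u\in\mathbb T$. So $o_t$ is a section of $G\times_{\mathbb T}O$, and it vanishes at some $g$. Since $\lambda_Z\xi$ has no $\Lambda^2_7$ component, $A_{t,g}+a$ is an instanton for this $g$.

The form $a\in L^4_1$ solves an elliptic system with smooth coefficients, smooth right-hand side, and non-linear term $a\wedge a$. Write one factor of this term as the sum of a smooth form and a form that is small in $L^8$. Multiplication by the latter is a small operator $L^p_1\to L^p$ for $4\le p<8$. Elliptic theory then gives $a\in L^p_1$ for some $p>4$, and the usual bootstrap shows that $a$ is smooth; compare \cite[Section 6.2]{Ta}.

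If $O=0$, then $(\pi_7-\Theta\pi_{21})d_{A+a}\circ R$ differs from the projection of $\mathcal Y$ onto its $\Lambda^2_7$ part by an operator whose norm tends to zero. Hence it is surjective for small $t$.
\end{proof}

\subsection{A zero of the obstruction}

\begin{lemma}\label{lem:BU}
Let $G=U(4)^n$, let $\mathbb T=U(1)^n$ be its centre, and let $O=\bigoplus_{i=1}^n\C^{l_i}$, where the $i$-th circle acts by multiplication on the $i$-th term. If all $l_i\le3$, then every continuous section of $G\times_{\mathbb T}O$ has a zero.
\end{lemma}

\begin{proof}
Let $y\in H^2(PU(4);\Z_2)$ be the first Chern class modulo $2$ of the line bundle $U(4)\times_{U(1)}\C$. We first recall why $y^3\ne0$. Consider the spectral sequence with $\Z_2$ coefficients of the fibration $U(4)\to PU(4)\to BU(1)$. The generator $x_{2i-1}$ of $H^*(U(4))$ transgresses to the $i$-th Chern class of four copies of the universal line bundle, that is, to $\binom4iy^i$. This is zero for $i=1,2,3$. Thus $x_1,x_3,x_5$ are permanent cycles, and hence so is every class of total degree five. So $y^3$ is not a boundary.

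The top Chern class modulo $2$ of $G\times_{\mathbb T}O$ over $PU(4)^n$ is $\prod y_i^{l_i}$. It is non-zero by the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Clearly (c) implies (b). By Lemma \ref{lem:index}, (b) implies (a). By Proposition \ref{prop:models}, (a) implies (b).

Assume (a) and \eqref{eq:range}. Let $E_j$ be the instanton of Proposition \ref{prop:models} with holonomy $\phi_j$. For each $j$ with $\mu_j\nu_j>0$, and each of the $|\mu_j|/4$ distinguished summands of $E_j$, take the group $U(4)$ acting on that summand at infinity. It centralizes $\phi_j$, and its centre acts by automorphisms of $(E_j,A_j)$.

Let $G$ be the product of these groups and $\mathbb T$ its centre. By Proposition \ref{prop:models} and \eqref{eq:range}, the obstruction space has the form required in Lemma \ref{lem:BU}. Proposition \ref{prop:glue} now gives (c). If all $\mu_j\nu_j\le0$, then $O=0$, and the instantons are unobstructed.

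Finally, let $r\le7$ and assume (a). If $\mu_j\nu_j>0$, then $|\mu_j|\ge4$, so $|\nu_j|\le r-|\mu_j|\le3$. Thus \eqref{eq:range} holds automatically.
\end{proof}

\begin{remark}
The bound in Lemma \ref{lem:BU} is sharp. For $0\ne v\in\C^4$, the map $g\mapsto g^{-1}v$ is a nowhere vanishing section of $U(4)\times_{U(1)}\C^4$. We do not know whether \eqref{eq:range} is needed in Theorem \ref{th:main}.
\end{remark}

\begin{corollary}\label{cor:four}
If some $n_j=2$, then for small $t$ the manifold $(M,\tilde\Omega^t)$ carries an irreducible unobstructed $Spin(7)$-instanton with structure group $U(4)$.
\end{corollary}

\begin{proof}
Take $E_Z=\epsilon_Z^{\oplus4}$. It is unobstructed because $\fu(E_Z)$ is trivial. Take $E_j=\epsilon^{\oplus4}$ if $n_j=1$, and $E_j=V$ if $n_j=2$. Then $O=0$, and Proposition \ref{prop:glue} applies.

The instanton $V$ is irreducible. Indeed, a proper parallel subbundle would extend the flat bundle $\epsilon_\beta^{\oplus m}$ over $X$ with $0<m<4$, contrary to Lemma \ref{lem:index}.

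Suppose that, along a sequence $t\to0$, the glued instanton had a parallel trace-free endomorphism $u_t$ with $|u_t|=1$. On compact subsets of a copy of $X$ with $n_j=2$, we would have $\nabla_{A_j}u_t=-[a,u_t]\to0$ in $L^8$. A subsequence would then converge to a non-zero parallel trace-free endomorphism of $V$, which is impossible.
\end{proof}

\section{Examples}

Both examples start from Joyce's hypersurface
\[
Y_0=\{f=0\}\subset\CP^5_{1,1,1,1,4,4},\qquad f=z_0^{12}+z_1^{12}+z_2^{12}+z_3^{12}+z_4^3+z_5^3 .
\]
Its three singular points lie on $z_0=\dots=z_3=0$. We let $p_1$ be the one with $z_4+z_5=0$.

\subsection{An instanton with no unobstructed ALE partner}

The involution $[\bar z_1,-\bar z_0,\bar z_3,-\bar z_2,\bar z_4,\bar z_5]$ fixes only $p_1$, and exchanges $p_2$ and $p_3$. Let $Y$ be the blow-up of $Y_0$ at $p_2$ and $p_3$, with exceptional divisors $D_2$ and $D_3$ and lifted involution $\sigma$. We take $n_1=2$.

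\paragraph{A line bundle.} The bundle $\mathcal J=\cO(2D_2-2D_3)$ has degree zero, so it is Hermitian--Einstein. As in Lemma \ref{lem:bando}, the pairing $s\cdot\overline{s'\circ\sigma}$ of meromorphic functions defines a lift of $\sigma$. This lift has trivial isotropy at $p_1$. After twisting by $\epsilon_Z$, we obtain an instanton $J$ of rank one on $Z$ with isotropy $\epsilon_\beta$.

The quotient $\cO(2D_2)/\cO$ is filtered by $\cO_{D_2}(-4)$ and $\cO_{D_2}(-8)$. The quotient $\cO(2D_2)/\mathcal J$ is filtered by $\cO_{D_3}$ and $\cO_{D_3}(4)$. The long exact sequences and Serre duality give
\[
h^0(\mathcal J)=h^2(\mathcal J)=h^4(\mathcal J)=0,\qquad h^1(\mathcal J)=h^3(\mathcal J)=35 .
\]
As in Lemma \ref{lem:sign}, it follows that $\ker L_J^*=0$ and $\ker L_J\cong\C^{35}$.

\paragraph{The instanton.} The sum $E_Z=\underline\C\oplus J^{\oplus4}$ is therefore unobstructed. By the Kuranishi model, the nearby instantons are parametrized by small elements of $\C^{35}\otimes\C^4$. Their stabilizers are the stabilizers of these elements in $U(1)\times U(4)$. A small tensor of rank four thus gives an irreducible unobstructed instanton $A_Z$ of rank five, with $(\mu_1,\nu_1)=(4,1)$.

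By Corollary \ref{cor:bound}, every connection satisfying (H2) for this $A_Z$ has a cokernel of dimension at least two. So \cite[Theorem 6.1]{Ta} does not apply, whatever the choice of ALE ingredient. Theorem \ref{th:main} shows that $A_Z$ is nevertheless a limit of instantons on a manifold with holonomy $Spin(7)$.

\subsection{The hypothesis on the orbifold}

Now take $Y=Y_0$ and $\sigma=[\bar z_1,-\bar z_0,\bar z_3,-\bar z_2,\bar z_5,\bar z_4]$, which fixes all three singular points. Choose the $n_j$ arbitrarily, with at least one equal to $2$.

\begin{theorem}\label{th:counter}
For one of the two choices of sign of $\theta$, there are
\begin{itemize}
\item an instanton on a bundle $E_Z$ of rank two over $Z$, which comes from a stable bundle on $Y$ and has isotropy $\varpi$ at every $p_j$, and
\item an admissible family $\tilde\Omega^t$ of torsion-free structures with holonomy $Spin(7)$,
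\end{itemize}
with the following property. For every extension $E$ of $E_Z$, there is no $Spin(7)$-instanton on $E$ over $(M,\tilde\Omega^t)$ once $t$ is small enough.
\end{theorem}

Here $\mu_j=\nu_j=0$, and the ALE instanton $P_1$ satisfies (H2) and (H3) at each point. So the only hypothesis of Theorem \ref{th:main} that can fail is unobstructedness on $Z$.

\begin{proof}
\emph{Step 1: the bundle.} Put
\[
f_1=z_0^6+iz_1^6,\qquad f_2=z_2^4+z_3^4,\qquad f_3=z_4+z_5 .
\]
Then $f=\sum f_if_i'$, where the six factors have no common zero. Hence $\Sigma=\{f_1=f_2=f_3=0\}$ is a $\sigma$-invariant local complete intersection surface in $Y$. Its normal bundle fits into
\begin{equation}\label{eq:normal}
0\to N_\Sigma\to\cO(6)\oplus\cO(4)\oplus\cO(4)\to\cO(12)\to0 .
\end{equation}
We have $\det N_\Sigma=\cO(2)$, $H^0(\cO_\Sigma)=\C$ and $H^1(\cO_Y(l))=H^2(\cO_Y(l))=0$. So the Serre construction gives an orbifold vector bundle $\mathcal E$, unique up to isomorphism, with
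\[
0\to\cO(-1)\to\mathcal E\to\mathcal I_\Sigma(1)\to0,\qquad\mathcal E(1)|_\Sigma\cong N_\Sigma .
\]
The affine cone over $Y$ is a five-dimensional hypersurface with an isolated singularity, and so is factorial. Thus every reflexive sheaf of rank one on $Y$ is some $\cO(l)$. Since $H^0(\mathcal E)=0$, the bundle $\mathcal E$ is stable. By the orbifold Uhlenbeck--Yau theorem \cite[Theorem 1]{Fa}, it has a Hermitian--Einstein connection.

Uniqueness of $\mathcal E$ gives $\overline{\sigma^*\mathcal E}\cong\mathcal E\cong\mathcal E^*$. So $\sigma$ has a unitary lift preserving the connection. Its square is a scalar, which we normalize to be $1$. This defines $E_Z$.

The local group of $Y$ acts on $\mathcal E$ with weights $\pm1$. At $p_2$ and $p_3$ this follows from the defining sequence, and at $p_1$ from \eqref{eq:normal}. Hence $-1\in\Gamma$ acts as $-1$, and the isotropy is $\varpi$.

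\emph{Step 2: a period.} Let $H=c_1(\cO(1))$ and $\kappa=c_2(\mathcal E)=[\Sigma]-H^2$. We have $H^4=\frac34$ and $[\Sigma]\cdot H^2=6$. By \eqref{eq:normal}, $c_2(N_\Sigma)=40H^2$, so $[\Sigma]^2=240$. If $[\Sigma]$ were a multiple of $H^2$, its square would be $48$. So $\kappa$ has non-zero primitive part.

For a small polynomial $u$ of degree $12$, let $Y_u=\{f+u=0\}$. Let $\Upsilon$ be the standard five-form of weighted projective space. The period
\[
\Pi(u)=\int_{Y_u}\kappa\wedge\mathrm{Res}\frac{\Upsilon}{f+u}
\]
is holomorphic in $u$. Up to non-zero constants, its derivatives at $0$ are the pairings of $\kappa$ with the classes $\mathrm{Res}(u_1\cdots u_l\Upsilon/f^{l+1})$, where $\deg u_i=12$. Every monomial of degree $12l$ is such a product $u_1\cdots u_l$. By the Griffiths--Steenbrink theorem \cite{St}, these residues therefore span the primitive cohomology. So $\Pi\not\equiv0$.

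The polynomials with $\overline{u\circ\sigma}=u$ form a real form of the space of all $u$. Hence there is a sequence of such polynomials $u_i\to0$ with $\Pi(u_i)\ne0$. For large $i$, the pair $(Y_{u_i},\sigma)$ satisfies the conditions of Section 2.1. We give it the Calabi--Yau structure $(\omega_i,\theta_i)$ close to $(\omega,\theta)$, with $\sigma^*\theta_i=\bar\theta_i$, and let $Z_i$ be the quotient.

The numbers $\kappa\cdot[\theta_i]$ are real and non-zero. After passing to a subsequence, and changing the sign of $\theta$ and the $\theta_i$ if necessary, we have
\begin{equation}\label{eq:neg}
\kappa\cdot[\re\theta_i]<0 .
\end{equation}
We identify $Z_i$ with $Z$ by diffeomorphisms which match the normal coordinates near the singular points, and for which $\Omega_{Z_i}\to\Omega_Z$ uniformly.

\emph{Step 3: non-existence.} Fix $i$ and an extension $E$. Let $\tilde\Omega^t_i$ be Joyce's torsion-free family built from $Z_i$, and put $\kappa(E)=\frac1{8\pi^2}[\tr F\wedge F]$. For a four-form $\Psi$, define a quadratic form $q_\Psi$ on two-forms by
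\[
-\zeta\wedge\zeta\wedge\Psi=q_\Psi(\zeta)\,\mathrm{vol}.
\]
Suppose that $\Psi$ is closed and $q_\Psi\ge0$ on $\Lambda^2_{21}$. If $E$ carries an instanton, then Chern--Weil theory gives $\kappa(E)\cdot[\Psi]\ge0$. We construct a $\Psi$ that violates this inequality.

On $\Lambda^2_{21}$ one has $q_\Omega(\zeta)=|\zeta|^2$ for any $Spin(7)$-structure $\Omega$. On $Z_i$ one also has
\[
q_{\re\theta_i}(\zeta)=2|\zeta^{2,0}+\zeta^{0,2}|^2\ge0\qquad(\zeta\in\Lambda^2_{21}).
\]
The bundle $E$ has connections with curvature bounded in $L^2$ uniformly in $t$. To obtain one, glue a fixed connection on $E_Z$, flat near the $p_j$, to fixed connections on the copies of $X$, flat near infinity. Hence $\kappa(E)\cdot[\tilde\Omega^t_i]$ is bounded. By \eqref{eq:neg} we can choose $c>0$, independent of $t$, with
\begin{equation}\label{eq:c}
\kappa(E_Z)\cdot[\re\theta_i]+c\,\kappa(E)\cdot[\tilde\Omega^t_i]<0 .
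\end{equation}

Near each singular point, write $\re\theta_i=d\varsigma$ with $|\varsigma|\le C\rho$. Let $\chi$ be a logarithmic cut-off function which is $0$ near the singular points and $1$ outside these neighbourhoods. Put
\[
\Phi=\chi\re\theta_i+d\chi\wedge\varsigma .
\]
This form is closed, is cohomologous to $\re\theta_i$ on $Z_i$, and vanishes near the singular points. Choosing $\sup\rho|d\chi|$ small enough, we get $q_\Phi(\zeta)\ge-\frac c2|\zeta|^2$ on $\Lambda^2_{21}$.

On the support of $\Phi$, the structures $\tilde\Omega^t_i$ converge uniformly to $\Omega_{Z_i}$. So for small $t$ the closed form $\Psi=\Phi+c\,\tilde\Omega^t_i$ on $M$ has $q_\Psi\ge0$ on the bundle $\Lambda^2_{21}$ of $\tilde\Omega^t_i$. But $\kappa(E)\cdot[\Psi]<0$ by \eqref{eq:c}. Thus $E$ carries no instanton for $\tilde\Omega^t_i$ when $t$ is small.

\emph{Step 4: the family.} Up to isomorphism there are countably many extensions, which we enumerate. Choose $t_i\downarrow0$ so that, for $t\le t_i$, two conditions hold: none of the first $i$ extensions carries an instanton for $\tilde\Omega^t_i$, and
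\[
\|\tilde\Omega^t_i-\Omega^t\|_{C^0}\le C\|\Omega_{Z_i}-\Omega_Z\|_{C^0}+1/i .
\]
Put $\tilde\Omega^t=\tilde\Omega^t_i$ for $t_{i+1}<t\le t_i$. This family is admissible and has the required property.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} S. Bando, Einstein--Hermitian metrics on noncompact K\"ahler manifolds, in \emph{Einstein metrics and Yang--Mills connections}, Lecture Notes in Pure and Appl. Math. 145, Dekker, 1993, 27--33.
\bibitem{BS} S. Bando and Y.-T. Siu, Stable sheaves and Einstein--Hermitian metrics, in \emph{Geometry and analysis on complex manifolds}, World Scientific, 1994, 39--50.
\bibitem{DW} A. Degeratu and T. Walpuski, Rigid HYM connections on tautological bundles over ALE crepant resolutions in dimension three, \emph{SIGMA} 12 (2016), 017.
\bibitem{D86} S. K. Donaldson, Connections, cohomology and the intersection forms of 4-manifolds, \emph{J. Differential Geom.} 24 (1986), 275--341.
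\bibitem{D92} S. K. Donaldson, Boundary value problems for Yang--Mills fields, \emph{J. Geom. Phys.} 8 (1992), 89--122.
\bibitem{DS} S. K. Donaldson and E. Segal, Gauge theory in higher dimensions, II, arXiv:0902.3239.
\bibitem{DT} S. K. Donaldson and R. P. Thomas, Gauge theory in higher dimensions, in \emph{The geometric universe}, Oxford Univ. Press, 1998, 31--47.
\bibitem{Fa} M. Faulk, Hermitian--Einstein metrics on stable vector bundles over compact K\"ahler orbifolds, arXiv:2202.08885.
\bibitem{GPTW} M. Galdeano, D. Platt, Y. Tanaka and L. Wang, $Spin(7)$-instantons on Joyce's first examples of compact $Spin(7)$-manifolds, arXiv:2310.03451.
\bibitem{J96} D. Joyce, Compact 8-manifolds with holonomy $Spin(7)$, \emph{Invent. Math.} 123 (1996), 507--552.
\bibitem{J99} D. Joyce, A new construction of compact 8-manifolds with holonomy $Spin(7)$, \emph{J. Differential Geom.} 53 (1999), 89--130.
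\bibitem{J00} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford Univ. Press, 2000.
\bibitem{Ka} T. Kawasaki, The index of elliptic operators over $V$-manifolds, \emph{Nagoya Math. J.} 84 (1981), 135--157.
\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{Le} C. Lewis, \emph{$Spin(7)$ instantons}, D.Phil. thesis, University of Oxford, 1998.
\bibitem{LM} R. Lockhart and R. McOwen, Elliptic differential operators on noncompact manifolds, \emph{Ann. Scuola Norm. Sup. Pisa} 12 (1985), 409--447.
\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.
\bibitem{St} J. Steenbrink, Intersection form for quasi-homogeneous singularities, \emph{Compositio Math.} 34 (1977), 211--223.
\bibitem{Ta} Y. Tanaka, A construction of $Spin(7)$-instantons, arXiv:1201.3150.
\bibitem{Tau} C. H. Taubes, Self-dual connections on 4-manifolds with indefinite intersection matrix, \emph{J. Differential Geom.} 19 (1984), 517--560.
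\bibitem{Wa} T. Walpuski, $Spin(7)$-instantons, Cayley submanifolds, and Fueter sections, \emph{Comm. Math. Phys.} 352 (2017), 1--36.
\end{thebibliography}

\end{document}
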